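\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[On the regularity theory for the MGT equation]{On the regularity theory for the
Moore-Gibson-Thompson equation: an elementary proof via spectral clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bucci and Pandolfi on the interior and boundary
regularity of solutions to the Moore-Gibson-Thompson (MGT) equation and to wave equations
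with memory. No regularity result for hyperbolic equations is assumed. In particular, the
exponents $2/3$ and $3/4$ for square integrable Neumann data are derived from an inequality
for the ordinary differential operator $p''+\mu p$. The rest of the proof consists of
Bessel's inequality and one Picard iteration.
\end{abstract}

\maketitle

\section{Introduction}
In models of high intensity ultrasound, thermal relaxation adds a third time derivative to
the classical equations of nonlinear acoustics. The outcome is the
Jordan-Moore-Gibson-Thompson equation, for which we refer to the survey \cite{K}.
Its linearization is the Moore-Gibson-Thompson (MGT) equation, which leads to the problem
\begin{equation}\label{e:mgt}
\begin{cases}
u_{ttt}+\alpha u_{tt}-c^2\Delta u-b\Delta u_t=0 & \text{in $(0,T)\times\Omega$,}\\
(u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2) & \text{in $\Omega$,}\\
\cT u=g & \text{on $\Sigma=(0,T)\times\Gamma$.}
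\end{cases}
\end{equation}
Here $\alpha,b,c>0$. The bounded domain $\Omega\subset\R^n$ either has a $C^2$ boundary
$\Gamma$ or is a parallelepiped, that is, a product of intervals. The operator $\cT$ is the
trace on $\Gamma$ (Dirichlet case) or the outward normal derivative $\partial_\nu$
(Neumann case). All data are real.

For $g=0$, well-posedness is due to Kaltenbacher, Lasiecka and Marchand \cite{KLM} and to
Marchand, McDevitt and Triggiani \cite{MMT}. Bucci and Pandolfi \cite{BP} treated
$g\in L^2(\Sigma)$, as well as boundary traces. They did so for the more general problem
\begin{equation}\label{e:memory}
u_{tt}-b\Delta u=-b\gamma\,N*\Delta u+F(t)\xi,\qquad
(u,u_t)|_{t=0}=(u_0,u_1),\qquad \cT u=g,
\end{equation}
where $(N*v)(t)=\int_0^tN(t-r)v(r)\,dr$. Problem \eqref{e:mgt} corresponds to
\begin{equation}\label{e:choice}
N(t)=F(t)=e^{-\alpha t},\qquad \gamma=\alpha-c^2/b,\qquad \xi=u_2-b\Delta u_0 .
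\end{equation}
Their proof uses cosine operators and three Volterra equations to transfer to
\eqref{e:memory} the regularity theory of the wave equation. That theory is quoted from
Lasiecka, Lions and Triggiani \cite{LLT} in the Dirichlet case. In the Neumann case it comes
from the microlocal work of Lasiecka and Triggiani \cite{LT} and Tataru \cite{Ta}.

Other approaches to \eqref{e:mgt} have appeared since. Triggiani \cite{Tr} follows the
reduction to a wave equation used in \cite{KLM,MMT}; see also \cite{TW}. Lasiecka, Triggiani
and Wan \cite{LTW} use a first order system and duality, and Bucci and Eller \cite{BE} study
smoother Dirichlet data. To our knowledge, every existing proof of the results of \cite{BP}
for $g\in L^2(\Sigma)$ takes the boundary regularity of waves as an input.

The proof given here is shorter than the reduction in \cite{BP} alone, and it includes the
required estimates for waves. We use only the trace and divergence theorems, $H^2$ regularity
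for the Laplacian, and the existence of eigenfunction bases on $\Omega$ and on $\Gamma$.

\subsection{Main results: statement and method}
Let $\Delta_0$ be the Laplacian with domain $\{w\in H^2(\Omega):\cT w=0\}$. It is self-adjoint
in $L^2(\Omega)$, its resolvent is compact, and its graph norm is equivalent to the $H^2$ norm
\cite[Chapters~2 and~3]{G}. Fix a real orthonormal basis $(e_k)$ with
$\Delta_0e_k=-\lambda_k^2e_k$, $\lambda_k\ge0$, and set
\[
X_s=\Big\{\sum_kx_ke_k:\ \sum_k(1+\lambda_k^2)^s|x_k|^2<\infty\Big\},\qquad s\in\R .
\]
Thus $X_s$ is the domain of $(I-\Delta_0)^{s/2}$ for $s\ge0$, and $X_{-s}$ is its dual.
We let $\Delta_0$ act termwise on all these spaces, and read $\Delta u_0$ in \eqref{e:choice}
as $\Delta_0u_0$. Put
\begin{equation}\label{e:alpha}
\alpha_0=\begin{cases}
0&\text{in the Dirichlet case,}\\
2/3&\text{in the Neumann case, if $\Gamma$ is of class $C^2$,}\\
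3/4&\text{in the Neumann case, if $\Omega$ is a parallelepiped.}
\end{cases}
\end{equation}
Solutions are understood in the weak sense of Definition~\ref{d:solution}.

\begin{theorem}\label{t:main}
Let $T>0$, $s,\gamma\in\R$, $N\in W^{1,1}(0,T)$ and $F\in L^1(0,T)$. In each case below the
solution exists, is unique, and depends continuously on the data in the spaces indicated.
\begin{itemize}
\item[i)] {\rm (Equation with memory, $g=0$.)}
Let $(u_0,u_1)\in X_s\times X_{s-1}$. Suppose that $\xi\in X_{s-1}$, or else that
$\xi\in X_{s-2}$ and $F\in W^{1,1}(0,T)$. Then the solution of \eqref{e:memory} satisfies
\[
u\in C([0,T];X_s)\cap C^1([0,T];X_{s-1}),\qquad u_{tt}-F\xi\in C([0,T];X_{s-2}).
\]
\item[ii)] {\rm (MGT equation, $g=0$.)}
If $(u_0,u_1,u_2)\in X_s\times X_s\times X_{s-1}$, the solution of \eqref{e:mgt} satisfies
\[
u\in C^1([0,T];X_s)\cap C^2([0,T];X_{s-1}).
\]
\item[iii)] {\rm (From the boundary to the interior.)}
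If $g\in L^2(\Sigma)$ and the other data vanish, the solutions of \eqref{e:memory} and of
\eqref{e:mgt} satisfy
\[
u\in C([0,T];X_{\alpha_0})\cap C^1([0,T];X_{\alpha_0-1})\cap H^2(0,T;X_{\alpha_0-2}).
\]
\item[iv)] {\rm (Boundary traces, Dirichlet case, $g=0$.)}
If $u_0\in H^1_0(\Omega)$ and $u_1,\xi\in L^2(\Omega)$, the solution of \eqref{e:memory}
satisfies
\begin{equation}\label{e:trace}
\|\partial_\nu u\|_{L^2(\Sigma)}^2\le
C\big(\|u_0\|_{H^1_0(\Omega)}^2+\|u_1\|_{L^2(\Omega)}^2+\|\xi\|_{L^2(\Omega)}^2\big).
\end{equation}
The same holds for \eqref{e:mgt}, with $\xi=u_2-b\Delta u_0$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. Taking $s=0$ in i) and $s=1$ in ii) gives \cite[Theorem~1.1]{BP}, where $N\in H^2$ and
$F\in L^2$ are required. The two tables of \cite{BP} are covered as well. Table~1 follows from
i) and iii). In Table~2, the first row follows from ii), the next two from i) with $\xi=u_2$,
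and the last from iii).

2. In \cite{BP} the trace estimate is proved after setting $b=1$, and it is printed with
$u_2-\Delta u_0$. For $b\ne1$ the factor $b$ is necessary; see Remark~\ref{r:b}.
\end{remarks}

The proof rests on a bound for the boundary values of a \emph{spectral cluster}, meaning a sum
of eigenfunctions whose frequencies lie in a window of fixed length. We round all frequencies
to integers, so that different clusters become orthogonal in time. The rounding error and the
memory are both lower order terms, and a single iteration absorbs them together.

Several ingredients are borrowed. The passage from \eqref{e:mgt} to \eqref{e:memory} is that of
\cite{BP}, and so is the use of MacCamy's trick \cite{Mc}. The rounding of frequencies comes
from Burq, Lebeau and Planchon \cite{BLP}, who used it for Strichartz estimates. The link
between frequency domain bounds and boundary regularity is familiar in control theory; see
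e.g.\ \cite{PSV}. The cluster bounds themselves are also known. In the Dirichlet case we repeat
the usual argument by Rellich's identity; cf.\ \cite{HT,X}. The Neumann bound is due to Tataru
\cite{Ta}; see Blair \cite{Bl} for rough metrics. Closest to our treatment is that of Barnett,
Hassell and Tacy \cite[Section~2]{BHT}. They prove this bound on smooth domains without
microlocal analysis, by means of an energy on the hypersurfaces parallel to $\Gamma$.
We instead freeze the metric in the boundary layer and separate variables, an argument that
we have not seen elsewhere.

\subsection{Orientation}
Section~\ref{s:prelim} contains the cluster bounds and their consequences for waves.
In Section~\ref{s:memory} we reduce both problems to one integral equation. The interior
regularity for \eqref{e:memory} and \eqref{e:mgt} is read off in Sections~\ref{s:interior}
and~\ref{s:mgt}, and Section~\ref{s:traces} deals with traces. Appendix~\ref{a:def} compares
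our notion of solution with that of \cite{BP}.

\section{Preliminaries on spectral clusters and waves}\label{s:prelim}
Define the operator $M$ by
\[
Me_k=m_ke_k,\qquad m_k=1+\lfloor\sqrt b\,\lambda_k\rfloor .
\]
For $m=1,2,\dots$ let $P_m$ be the orthogonal projection onto the span of $\{e_k:m_k=m\}$.
We give $X_s$ the equivalent norm $\|x\|_s=\|M^sx\|_{L^2(\Omega)}$, and write
$\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$. Since $0<m_k^2-b\lambda_k^2<2m_k$,
\begin{equation}\label{e:round}
\|(M^2+b\Delta_0)x\|_{s-1}\le2\|x\|_s .
\end{equation}
For $\varphi\in X_2$ set $D\varphi=-\partial_\nu\varphi$ in the Dirichlet case and
$D\varphi=\varphi|_\Gamma$ in the Neumann case.

\subsection{Boundary values of clusters}
The point of the next lemma is that the constant does not depend on $\mu$.

\begin{lemma}\label{l:ode}
There is an absolute constant $C$ such that, for all $\mu\in\R$, $\ell>0$ and
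$p\in H^2(0,\ell)$ with $p'(0)=0$,
\[
|p(0)|^2\le C\Big(\ell^{-1}\int_0^\ell|p|^2+\ell^3\int_0^\ell|p''+\mu p|^2\Big).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. The equation $\sigma''+\mu\sigma=0$ has a solution with
$\sigma'(0)=1$ and $|\sigma|,|\sigma'|\le2$ on $[0,1]$. Indeed, for $\mu\ge-1$ take the one with
$\sigma(0)=0$, and for $\mu=-a^2$ with $a>1$ take $\sigma(y)=-e^{-ay}/a$. Fix a smooth $\chi$
equal to $1$ near $0$ and to $0$ near $1$. Two integrations by parts give
\[
p(0)=\int_0^1\big[\chi\sigma\,(p''+\mu p)-(2\chi'\sigma'+\chi''\sigma)\,p\big]\,dy ,
\]
and the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{proposition}\label{p:cluster}
There is $C$, independent of $m$, such that
$\|D\varphi\|_\Gamma\le Cm^{1-\alpha_0}\|\varphi\|_0$ whenever $\varphi=P_m\varphi$.
\end{proposition}

\begin{proof}
We may assume that $\varphi$ is real and $\|\varphi\|_0=1$. Put $\mu=m^2/b$ and
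$\rho=\Delta\varphi+\mu\varphi$. By \eqref{e:round} and elliptic regularity,
\begin{equation}\label{e:quasi}
\|\rho\|_0+\|\varphi\|_{H^1(\Omega)}\le Cm,\qquad \|\varphi\|_{H^2(\Omega)}\le Cm^2 .
\end{equation}

\smallskip\noindent
{\bf 1. Dirichlet case.}
Take a $C^1$ vector field $h$ on $\R^n$ with $h\cdot\nu\ge1$ on $\Gamma$. An extension of $\nu$
will do if $\Gamma$ is $C^2$, and a multiple of $x-x_0$ if $\Omega$ is a parallelepiped with
centre $x_0$. Apply the divergence theorem to
$2(h\cdot\nabla\varphi)\nabla\varphi+(\mu\varphi^2-|\nabla\varphi|^2)h$. As $\varphi=0$ on
$\Gamma$,
\[
\int_\Gamma(h\cdot\nu)(\partial_\nu\varphi)^2
=\int_\Omega\Big[2\rho\,h\cdot\nabla\varphi
+2\sum_{i,j}\partial_jh_i\,\partial_i\varphi\,\partial_j\varphi
+(\mu\varphi^2-|\nabla\varphi|^2)\dv h\Big].
\]
The right side is at most $Cm^2$ by \eqref{e:quasi}.

\smallskip\noindent
{\bf 2. Neumann case, parallelepiped.}
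Given a face $S$, write $\Omega=S\times(0,\ell_0)$ and $\Delta=\Delta_S+\partial_y^2$, and put
$w=\varphi$. Let $(\theta_j)$ be an orthonormal basis of $L^2(S)$ made of Neumann
eigenfunctions, $\Delta_S\theta_j=-\mu_j\theta_j$. Apply Lemma~\ref{l:ode}, with parameter
$\mu-\mu_j$, to $p_j(y)=\int_Sw(\cdot,y)\theta_j$, and sum over $j$. For $0<\ell\le\ell_0$ this
yields
\begin{equation}\label{e:layer}
\int_S|w(\cdot,0)|^2\le C\int_0^\ell\!\!\int_S
\Big(\ell^{-1}|w|^2+\ell^3\big|(\partial_y^2+\Delta_S+\mu)w\big|^2\Big).
\end{equation}
By \eqref{e:quasi} the right side is at most $C(\ell^{-1}+\ell^3m^2)$. The choice
$\ell=\ell_0m^{-1/2}$ gives the required bound $Cm^{1/2}$.

\smallskip\noindent
{\bf 3. Neumann case, $C^2$ boundary.}
We need a $C^2$ map $\Phi\colon\Gamma\times\R\to\R^n$ with
\[
\Phi(x,0)=x,\qquad \partial_y\Phi(x,0)=-\nu(x).
\]
If $\Gamma$ is $C^3$, take $x-y\nu(x)$. In general we use the standard device of smoothing the
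normal at scale $y$. With $h$ a $C^1$ extension of $\nu$, and $\omega\in C_c^\infty(\R^n)$ of
integral $1$, set $\Phi(x,y)=x-y\int h(x+y\zeta)\omega(\zeta)\,d\zeta$. After an integration by
parts, the derivatives of $\Phi(x,y)-x$ in $x_j$ and in $y$ are the integrals of $h(x+y\zeta)$
against $\partial_j\omega$ and against $\dv(\zeta\omega)-\omega$. These are $C^1$ in $(x,y)$,
so $\Phi$ is $C^2$.

By the inverse function theorem and compactness, for small $\ell_0$ the map $\Phi$ is a $C^2$
diffeomorphism of $\Gamma\times[0,\ell_0]$ onto a neighbourhood of $\Gamma$ in
$\overline\Omega$. So $w=\varphi\circ\Phi$ is in $H^2$, and $\partial_yw=0$ at $y=0$. The
argument of step 2 gives \eqref{e:layer} with $S=\Gamma$, the $\theta_j$ now being
eigenfunctions of the Laplace-Beltrami operator $\Delta_\Gamma$.

The pullback of the Euclidean metric by $\Phi$ is $C^1$, and at $y=0$ it equals the product
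metric of $\Gamma\times\R$. Hence, in a finite atlas of $\Gamma$, its Laplacian differs from
$\partial_y^2+\Delta_\Gamma$ by second order terms with coefficients $O(y)$ and first order
terms with bounded coefficients. Therefore
\[
\|(\partial_y^2+\Delta_\Gamma+\mu)w\|_{L^2(\Gamma\times(0,\ell))}
\le C\big(\|\rho\|_0+\|\varphi\|_{H^1}+\ell\|\varphi\|_{H^2}\big)\le C(m+\ell m^2).
\]
Now \eqref{e:layer} gives $\|\varphi\|_\Gamma^2\le C(\ell^{-1}+\ell^3m^2+\ell^5m^4)$, which is at
most $Cm^{2/3}$ for $\ell=\ell_0m^{-2/3}$.
\end{proof}

For $\psi\in L^2(\Gamma)$ define $B\psi=\sum_k\big(\int_\Gamma\psi\,De_k\big)e_k$. Since $P_mB$
is the adjoint of $DP_m$, Proposition~\ref{p:cluster} says that
\begin{equation}\label{e:B}
\|P_mB\psi\|_{\alpha_0-1}\le C\|\psi\|_\Gamma\qquad(m\ge1).
\end{equation}
As $\sum m^{-2}<\infty$, the operator $B$ is bounded from $L^2(\Gamma)$ to $X_{\alpha_0-2}$.

\subsection{Waves with integer frequencies}
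The group $e^{itM}$ is unitary and strongly continuous on each (complexified) $X_s$. Set
\[
(Jf)(t)=\int_0^te^{i(t-r)M}f(r)\,dr,
\]
the integral being taken coefficientwise. Fix a multiple $T'\ge T$ of $2\pi$, so that the
functions $e^{imt}$ are orthogonal on $(0,T')$.

\begin{lemma}\label{l:J}
\begin{itemize}
\item[a)] $J$ is bounded from $L^1(0,T;X_{s-1})$, and also from $W^{1,1}(0,T;X_{s-2})$, to
$C([0,T];X_{s-1})$.
\item[b)] $JB$ is bounded from $L^2(\Sigma)$ to $C([0,T];X_{\alpha_0-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in a) is clear. The second follows from it, because integration by parts gives
$iMJf(t)=e^{itM}f(0)-f(t)+Jf'(t)$.

For b), let $0\le t_1<t_2\le T$. By \eqref{e:B} and Bessel's inequality,
\begin{align*}
\Big\|\int_{t_1}^{t_2}e^{-irM}Bg(r)\,dr\Big\|_{\alpha_0-1}^2
&=\sum_m\Big\|P_mB\int_{t_1}^{t_2}e^{-imr}g(r)\,dr\Big\|_{\alpha_0-1}^2\\
&\le C\sum_m\Big\|\int_{t_1}^{t_2}e^{-imr}g(r)\,dr\Big\|_\Gamma^2
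\le CT'\int_{t_1}^{t_2}\|g(r)\|_\Gamma^2\,dr .
\end{align*}
This proves both the bound and the continuity for $e^{-itM}JBg(t)$, hence for $JBg(t)$.
\end{proof}

\section{From the MGT equation to an equation with memory}\label{s:memory}
Green's formula, tested against each $e_k$, reads
\begin{equation}\label{e:green}
\Delta w=\Delta_0w+B\cT w,\qquad w\in H^2(\Omega).
\end{equation}
Moreover, with $\gamma=\alpha-c^2/b$, the MGT equation can be written as
\begin{equation}\label{e:factor}
(\partial_t+\alpha)(u_{tt}-b\Delta u)=-b\gamma\Delta u .
\end{equation}
Solving for $u_{tt}-b\Delta u$ turns it into \eqref{e:memory} with the choice \eqref{e:choice}.
These two facts motivate the following weak formulation.

\begin{definition}\label{d:solution}
A series $u(t)=\sum_ka_k(t)e_k$, with real $a_k\in W^{2,1}(0,T)$, is a solution of
\eqref{e:memory} if the equalities $u(0)=u_0$, $u_t(0)=u_1$ and
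\begin{equation}\label{e:weak}
u_{tt}-F\xi=b\,(q-\gamma N*q),\qquad q:=\Delta_0u+Bg,
\end{equation}
hold coefficientwise. It is a solution of \eqref{e:mgt} if this holds with the choice
\eqref{e:choice}.
\end{definition}

\subsection{An equivalent integral equation}
Let $R=\gamma N+\gamma^2N*N+\cdots$ be the resolvent kernel. The series converges uniformly
because $N$ is bounded, and $v\mapsto v+R*v$ is the inverse of $v\mapsto v-\gamma N*v$ on
$L^1(0,T)$. Since $W^{1,1}*L^1\subset W^{1,1}$, both $R=\gamma N+\gamma N*R$ and $R*F$ belong to
$W^{1,1}(0,T)$. Define
\begin{align*}
f_0&=(F+R*F)\,\xi+R\,u_1,\\
Kz&=(M^2+b\Delta_0)M^{-1}\Im z-R(0)\Re z-R'*\Re z .
\end{align*}

\begin{proposition}\label{p:volterra}
The substitution $z=u_t+iMu$ is a bijection between the solutions of \eqref{e:memory} and the
series $z$ with continuous complex coefficients which satisfy
\begin{equation}\label{e:volterra}
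z-JKz=Y,\qquad Y(t):=e^{itM}(u_1+iMu_0)+Jf_0(t)+b\,JBg(t).
\end{equation}
\end{proposition}

\begin{proof}
Apply $v\mapsto v+R*v$ to \eqref{e:weak}, use $R*u_{tt}=R(0)u_t+R'*u_t-Ru_1$, and add $M^2u$
to both sides. We obtain the equivalent equation
\begin{equation}\label{e:wave}
u_{tt}+M^2u=f,\qquad f:=Kz+f_0+bBg .
\end{equation}
It says that $z_t=iMz+f$. Together with $z(0)=u_1+iMu_0$, this is equivalent to
\eqref{e:volterra} by variation of constants. Conversely, let $z$ solve \eqref{e:volterra} and
put $u=M^{-1}\Im z$. Since $f$ is real, the imaginary part of $z_t=iMz+f$ gives $u_t=\Re z$,
and the real part gives \eqref{e:wave}.
\end{proof}

\section{Interior regularity for the equation with memory}\label{s:interior}

\begin{proof}[Proof of Theorem~\ref{t:main}, i) and iii)]
By \eqref{e:round}, with $\kappa=2+|R(0)|+\|R'\|_{L^1(0,T)}$ we have
\begin{equation}\label{e:K}
\|Kz(t)\|_{s-1}\le\kappa\max_{r\le t}\|z(r)\|_{s-1},
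\end{equation}
and so, by induction,
\[
\|(JK)^jz(t)\|_{s-1}\le\frac{(\kappa t)^j}{j!}\max_{r\le t}\|z(r)\|_{s-1}.
\]
Hence the real-linear operator $I-JK$ has the bounded inverse $\sum_{j\ge0}(JK)^j$ on
$C([0,T];X_{s-1})$. The operators $J$ and $K$ act on each coefficient separately. The same
argument applied to a single coefficient therefore shows that \eqref{e:volterra}, and with it
\eqref{e:memory}, has exactly one solution.

In case i), Lemma~\ref{l:J}~a) gives $Y\in C([0,T];X_{s-1})$. In case iii),
Lemma~\ref{l:J}~b) gives the same with $s=\alpha_0$. In both cases, then,
$z\in C([0,T];X_{s-1})$, that is,
\[
u=M^{-1}\Im z\in C([0,T];X_s),\qquad u_t=\Re z\in C([0,T];X_{s-1}).
\]
The claims on $u_{tt}$ follow from \eqref{e:weak}, since $q\in C([0,T];X_{s-2})$ in case i) and
$q\in L^2(0,T;X_{\alpha_0-2})$ in case iii). All the maps involved are bounded, which gives
the continuous dependence on the data.
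\end{proof}

\section{Interior regularity for the MGT equation}\label{s:mgt}
Assertion iii) for \eqref{e:mgt} is the special case \eqref{e:choice}, with $\xi=0$, of what
was just proved. For ii) we apply i) to $u_t$, which plays the role of the unknown
$u_t+(c^2/b)u$ of \cite{KLM,MMT}.

\begin{proof}[Proof of Theorem~\ref{t:main}, ii)]
Let $g=0$. By \eqref{e:factor}, being a solution of \eqref{e:mgt} means that the coefficients
solve the ordinary differential equations
\[
a_k'''+\alpha a_k''+b\lambda_k^2a_k'+c^2\lambda_k^2a_k=0
\]
with the prescribed initial values. These equations have constant coefficients. So $v=u_t$
solves \eqref{e:mgt} with data $(u_1,u_2,u_3)$, where
$u_3=-\alpha u_2+b\Delta_0u_1+c^2\Delta_0u_0$. The parameter $\xi$ attached to $v$ is
\[
u_3-b\Delta_0u_1=c^2\Delta_0u_0-\alpha u_2\in X_{s-2}.
\]
As $(u_1,u_2)\in X_s\times X_{s-1}$ and $F$ is smooth, i) gives
$v\in C([0,T];X_s)\cap C^1([0,T];X_{s-1})$, continuously in the data. It remains to write
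$u(t)=u_0+\int_0^tv(r)\,dr$.
\end{proof}

\section{Boundary regularity}\label{s:traces}
We are now in the Dirichlet case, so that $\alpha_0=0$ and $X_1=H^1_0(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{t:main}, iv)]
If $x$ is a finite sum of eigenfunctions, orthogonality in time and
Proposition~\ref{p:cluster} give
\begin{equation}\label{e:free}
\int_0^{T'}\|DM^{-1}e^{itM}x\|_\Gamma^2\,dt
=T'\sum_m m^{-2}\|DP_mx\|_\Gamma^2\le C\|x\|_0^2 .
\end{equation}
Suppose first that $u_0,u_1,\xi$ are such finite sums; then so is $z$. With $f=Kz+f_0$,
\[
u(t)=\Im\Big(M^{-1}e^{itM}z(0)
+\int_0^T\mathbf 1_{\{r<t\}}\,M^{-1}e^{itM}\big[e^{-irM}f(r)\big]\,dr\Big).
\]
By Minkowski's inequality and \eqref{e:free},
\[
\|\partial_\nu u\|_{L^2(\Sigma)}\le C\Big(\|z(0)\|_0+\int_0^T\|f(r)\|_0\,dr\Big)
\le C\big(\|u_0\|_1+\|u_1\|_0+\|\xi\|_0\big),
\]
where the last step uses \eqref{e:K} and assertion i), with $s=1$. This is \eqref{e:trace}.

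For general data, the partial sums of $u$ are the solutions with truncated data. Their normal
derivatives thus converge in $L^2(\Sigma)$ to a function $\psi$ obeying the bound
\eqref{e:trace}. This $\psi$ is the normal derivative of $u$, as a distribution in time.
Indeed, for $\eta\in C_c^\infty(0,T)$, equation \eqref{e:wave} gives
\[
\int_0^T\eta u\,dt=M^{-2}\int_0^T(\eta f+\eta'u_t)\,dt\in X_2 .
\]
The partial sums of this function converge in $H^2(\Omega)$, whence
$\partial_\nu\int\eta u\,dt=\int\eta\psi\,dt$. The statement for the MGT equation is the special
case \eqref{e:choice}.
\end{proof}

The proof of Theorem~\ref{t:main} is complete.

\begin{remark}\label{r:b}
If $b\neq1$, estimate \eqref{e:trace} for the MGT equation fails with $u_2-\Delta u_0$ in place
of $\xi$. To see this, let $u_0$ be a finite sum of eigenfunctions, $u_1=0$ and
$u_2=\Delta u_0$. Integrate the equation against a smooth $\eta(t)$ which vanishes near $T$ and
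has $\eta(0)=1$. We get
\[
\Delta_0\int_0^T(c^2\eta-b\eta')u\,dt=(b-1)\Delta_0u_0+\rho,
\]
where $\|\rho\|_0\le C\max_t\|u(t)\|_0\le C\|u_0\|_1$ by i). The modified estimate would then
give $|b-1|\,\|\partial_\nu u_0\|_\Gamma\le C\|u_0\|_1$, first for finite sums and then on all
of $X_2$. This is impossible, because $C_c^\infty(\Omega)$ is dense in $H_0^1(\Omega)$.
\end{remark}

\appendix
\section{On the notion of solution}\label{a:def}
By \eqref{e:green} and \eqref{e:factor}, classical solutions of \eqref{e:memory} satisfy
Definition~\ref{d:solution}, and so do classical solutions of \eqref{e:mgt} with $\cT u_0=0$.

In \cite{BP} solutions are defined through a Volterra equation. The boundary datum enters it
as $(I-\Delta_0)Gg$, where $w=G\psi$ solves $\Delta w=w$, $\cT w=\psi$. By \eqref{e:green},
this term is our $Bg$. That Volterra equation is derived from \eqref{e:weak} by applying the
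resolvent, integrating by parts in time, multiplying by an exponential, and using variation of
constants. Each of these steps acts on the coefficients separately and can be reversed.
The two definitions therefore single out the same function.

\end{document}
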